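\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\Top}{\mathit{Top}_d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the central limit theorem\\
for mixing sequences of topical operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the recursion $x(n+1,x_0)=A_nx(n,x_0)$, where the $A_n$ form a
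stationary sequence of topical operators with the memory loss property.
Merlet proved that $x(n,\cdot)$ obeys a central limit theorem under each of
three classical mixing and moment conditions, identified the variance, and
showed that it vanishes exactly when the centered sequence is tight.

We prove the whole theorem by one short argument, common to the three
conditions: up to an error bounded in $\LL^1$, each centered coordinate of
$x(n,0)$ is a sum of square integrable reverse martingale differences. Beyond
basic probability and ergodic theory, we use only the martingale central limit
theorem and the usual covariance inequalities.
\end{abstract}

\section{Model}

Write $\one$ for the vector of $\R^d$ with all coordinates equal to $1$, and
$|x|=\max_i|x_i|$. A map $A:\R^d\to\R^d$ is \emph{topical} when it preserves
the coordinatewise order and is additively homogeneous, which means that
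$A(x+a\one)=Ax+a\one$ for $x\in\R^d$ and $a\in\R$. The notion is due to
Gunawardena and Keane~\cite{GK}. With locally uniform convergence, these maps
form a Polish space $\Top$. Given a stationary sequence $(A_n)_{n\ge0}$ in
$\Top$, we study
\[
x(0,x_0)=x_0,\qquad x(n,x_0)=A_{n-1}\cdots A_0x_0 .
\]
Such recursions include products of max-plus matrices, and describe the dates
of events in systems with synchronization; see \cite{BCOQ,BM}.

\begin{example}\label{ex}
Each of $d$ processors runs a list of tasks, and task $n$ takes time $a_i(n)$
on processor $i$. Some steps begin with a barrier, at which everyone waits for
the slowest processor. The completion dates follow the recursion above, with
$(A_nx)_i=\max_jx_j+a_i(n)$ if step $n$ begins with a barrier, and
$(A_nx)_i=x_i+a_i(n)$ otherwise.
\end{example}

For independent operators, central limit theorems (CLT) were obtained by Resing
et al.~\cite{RVH} with martingales, and by Merlet~\cite{M05} with a spectral
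gap. The theorem for mixing operators is the main result of Merlet~\cite{M07}.
His proof, the only earlier one we know, applies Ishitani's CLT for subadditive
processes~\cite{Ish}, which itself rests on a CLT for functions of mixing
sequences. Ishitani's hypotheses are checked with the stationary regime of
Mairesse~\cite{Mai} and a different estimate for each mixing condition. One
estimate needs a lemma of Hennion~\cite{Hen}, and another a theorem of
Chazottes~\cite{Cha}. The case of zero variance requires a further argument
inside Ishitani's proof.

None of these results is used here, nor is subadditivity or the projective
dynamics. One recursive inequality, (\ref{eq:rec}) below, replaces the three
estimates. A telescoping sum handles the whole vector $x(n,0)$. The limit law,
the variance and the tightness criterion then all follow from one martingale
approximation.

Several ideas are borrowed. The variable $Z$ of Section~\ref{sec:Z} is the one
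that occurs in Ishitani's proof, and its description as an eventually constant
difference is due to Merlet \cite[Sections 3.3 and 3.8]{M07}. Cutting a product
into separated blocks is also done in \cite{Hen,M07}. The decomposition into a
martingale difference and a coboundary is Gordin's~\cite{Gor}, and
Hennion~\cite{Hen} used Gordin's method for the analogous theorem on positive
matrices. Lemma~\ref{lem:g} checks a time-reversed form of the criterion of
Dedecker and Rio~\cite{DR}. The fact that an integrable coboundary can leave a
square integrable martingale is known from Gordin's $\LL^1$ theorem; see Esseen
and Janson~\cite{EJ}. In place of these general criteria, we prove what we need
by truncating the function $u\mapsto u^2$.

Section~\ref{sec:pres} contains the definitions and statements, and
Section~\ref{sec:proofs} the proofs.

\section{Presentation}\label{sec:pres}

\subsection{Memory loss property}

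Applying a topical $A$ to $y-|x-y|\one\le x\le y+|x-y|\one$ gives the familiar
inequality
\begin{equation}\label{eq:lip}
|Ax-Ay|\le|x-y|.
\end{equation}

\begin{defn}[MLP \cite{Mai,M07}]
A topical map $A$ has \emph{rank 1} when $Ax-Ay\in\R\one$ for all $x,y$. The
sequence $(A_n)$ has the \emph{memory loss property} (MLP) when
$\P(A_N\cdots A_1\text{ has rank }1)>0$ for some $N\ge1$.
\end{defn}

In Example~\ref{ex}, every step with a barrier has rank 1.

\subsection{Law of large numbers}

Suppose that $(A_n)$ is ergodic, has the MLP, and that $A_00$ is integrable. By
results of Vincent~\cite{Vin} and of Baccelli and Mairesse~\cite{BM},
$x(n,0)/n$ converges to $\gamma\one$, almost surely and in $\LL^1$, for a
constant $\gamma$ called the Lyapunov exponent. We recall this only to name the
centering constant. Under our hypotheses, the convergence in $\LL^1$ is proved
in Section~\ref{sec:Z}.

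\subsection{Statements of the results}

\begin{defn}[Mixing]
Let $\F_m=\sigma(A_0,\dots,A_m)$ and $\F^k=\sigma(A_j:j\ge k)$. For $n\ge1$, put
\[
\alpha_n=\sup|\P(E\cap F)-\P(E)\P(F)|,\qquad
\phi_n=\sup|\P(F\mid E)-\P(F)|,
\]
with suprema over $m\ge0$, $E\in\F_m$ of positive probability, and
$F\in\F^{m+n}$.
\end{defn}

\begin{thm}[Merlet {\cite[Theorem 2.3]{M07}}]\label{th:main}
Let $(A_n)_{n\ge0}$ be a stationary sequence in $\Top$ with the MLP. Assume one
of the following:
\begin{itemize}
\item[\textup{A.}] $A_00\in\LL^2$ and $\sum_n\sqrt{\phi_n}<\infty$;
\item[\textup{B.}] $A_00\in\LL^{2+\delta}$ and
$\sum_n\alpha_n^{\delta/(2+\delta)}<\infty$, for some $\delta>0$;
\item[\textup{C.}] $A_00\in\LL^\infty$ and $\sum_n\alpha_n<\infty$.
\end{itemize}
Then there is $\sigma\ge0$ such that, for every random vector $X^0$, which may
depend on $(A_n)$:
\begin{itemize}
\item[\textup{(i)}] $n^{-1/2}\bigl(x(n,X^0)-n\gamma\one\bigr)$ converges in law
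to $\mathcal N\one$, where $\mathcal N$ is a centered Gaussian variable with
variance $\sigma^2$ (so $\mathcal N=0$ if $\sigma=0$);
\item[\textup{(ii)}] if $X^0$ is integrable, then
$n^{-1/2}\,\E\bigl|\max_ix_i(n,X^0)-n\gamma\bigr|\to(2\sigma^2/\pi)^{1/2}$;
\item[\textup{(iii)}] $\sigma=0$ if and only if
$\bigl(x(n,X^0)-n\gamma\one\bigr)_{n\ge0}$ is tight.
\end{itemize}
\end{thm}

Put $W_k=1+|A_k0|$ and $W=W_0$. Conditions A, B and C enter the proof only
through the following common consequence.

\begin{itemize}
\item[(H)] $W\in\LL^2$, and there is a summable sequence $(c_n)_{n\ge1}$ such
that
\[
|\Cov(U,V)|\le c_{k-m}
\]
whenever $0\le m<k$, $U$ is $\F_m$-measurable, $V$ is $\F^k$-measurable,
$|U|\le W$ and $|V|\le W_k$.
\end{itemize}

\begin{thm}\label{th:mart}
Let $(A_n)_{n\ge0}$ be stationary, with the MLP, and satisfy \textup{(H)}. There
is a measurable real function $D$ such that the variables
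$D_k=D(A_k,A_{k+1},\dots)$ are square integrable, $\E(D_k\mid\F^{k+1})=0$, and
$M_n=D_0+\dots+D_{n-1}$ satisfies
\begin{equation}\label{eq:approx}
\sup_n\E\bigl|x(n,0)-(n\gamma+M_n)\one\bigr|<\infty .
\end{equation}
Statements \textup{(i)--(iii)} hold with $\sigma^2=\E D_0^2$.
\end{thm}

The same estimates give $\sigma^2$ as a limit of second moments. Such a formula
was proved for independent operators in \cite{M05}, but the method of
\cite{M07} does not provide it (see the end of Section~2.3 there). It plays no
part in the proof of the two theorems.

\begin{prop}\label{pr:var}
Under the hypotheses of Theorem~\ref{th:mart}, if $X^0\in\LL^2$, then
\[
\sigma^2=\lim_n\frac1n\,\E\Bigl(\max_ix_i(n,X^0)-n\gamma\Bigr)^2 .
\]
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Classical results}

Let $U$ be $\F_m$-measurable and $V$ be $\F^{m+n}$-measurable. The covariance
inequalities of Ibragimov and Davydov \cite[Appendix III]{HH} bound
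$|\Cov(U,V)|$ by each of
\[
2\sqrt{\phi_n}\,\|U\|_2\|V\|_2,\qquad
8\alpha_n^{\delta/(2+\delta)}\|U\|_{2+\delta}\|V\|_{2+\delta},\qquad
4\alpha_n\|U\|_\infty\|V\|_\infty ,
\]
provided that the norms involved are finite. So each of A, B and C implies (H),
and it suffices to prove Theorem~\ref{th:mart}. We quote one more result.

\begin{thm}[Billingsley \cite{Bil}, Ibragimov \cite{Ibr}]\label{th:BI}
If $(\xi_k)_{k\ge1}$ is a stationary ergodic sequence of square integrable
martingale differences, then $n^{-1/2}(\xi_1+\dots+\xi_n)$ converges in law to a
centered Gaussian variable with variance $\E\xi_1^2$.
\end{thm}

Assume the MLP and (H). By Kolmogorov's extension theorem, we may realize the
$A_n$ as coordinates on $\Top^{\mathbb Z}$, with a probability invariant under
the shift $T$; thus $A_n\circ T=A_{n+1}$. Since $W_k\ge1$, (H) applies to
indicator functions. It shows that $T$ is mixing on cylinder events, hence
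ergodic.

\subsection{Bound on the memory loss time}

Define
\[
R=\inf\{n\ge1: A_n\cdots A_1\text{ has rank }1\},\qquad
e_n=\E\bigl(W\ind{R>n}\bigr).
\]
The sequence $(e_n)_{n\ge0}$ is nonincreasing, and $e_0=\E W$.

\begin{lem}\label{lem:R}
$R$ is almost surely finite, and $\sum_ne_n<\infty$.
\end{lem}

\begin{proof}
If $A$ has rank 1, so has $AB$ for every topical $B$. Hence
$R\le k+R\circ T^k$ for all $k\ge0$. The MLP means that $\P(R<\infty)>0$, so
ergodicity gives $R<\infty$ almost surely.

If $R>3n$, then $R>n$ and $R\circ T^{2n}>n$. Apply (H) to $U=W\ind{R>n}$, which
is $\F_n$-measurable, and $V=\ind{R\circ T^{2n}>n}$, which is
$\F^{2n}$-measurable. For $n\ge1$, we get
\begin{equation}\label{eq:rec}
e_{3n}\le\P(R>n)\,e_n+c_n .
\end{equation}
Choose $n_0\ge1$ with $\P(R>n_0)\le1/6$. For every $L$, monotonicity and
(\ref{eq:rec}) give
\[
\sum_{n<L}e_n\le3\sum_{n<L}e_{3n}
\le3n_0e_0+\frac12\sum_{n<L}e_n+3\sum_{n\ge1}c_n .
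\]
So the partial sums are bounded by $6(n_0e_0+\sum_nc_n)$.
\end{proof}

\subsection{Bound on $x(n,0)-S_n\one$}\label{sec:Z}

We measure the effect of deleting the first operator. Put $\Delta_0=A_00$ and
\[
\Delta_n=A_n\cdots A_1A_00-A_n\cdots A_10\qquad(n\ge1).
\]
By (\ref{eq:lip}), $|\Delta_n|\le W$. By the definition of $R$, we have
$\Delta_R=Z\one$ for a real random variable $Z$, and additive homogeneity gives
$\Delta_n=Z\one$ for all $n\ge R$. (In Example~\ref{ex}, $Z$ is the delay that
step $0$ causes to the next barrier.) Therefore
\begin{equation}\label{eq:Z}
|Z|\le W,\qquad|\Delta_n-Z\one|\le2W\ind{R>n},\qquad
Z\ind{R\le n}\text{ is $\F_n$-measurable}.
\end{equation}
Deleting the operators one after another gives the telescoping sum
\[
x(n,0)=\sum_{k=0}^{n-1}\Delta_{n-1-k}\circ T^k .
\]
So $S_n=\sum_{k=0}^{n-1}Z\circ T^k$ satisfies
\begin{equation}\label{eq:tel}
|x(n,0)-S_n\one|\le2\sum_{k=0}^{n-1}\bigl(W\ind{R>n-1-k}\bigr)\circ T^k ,
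\end{equation}
and Lemma~\ref{lem:R} yields
\begin{equation}\label{eq:S}
\sup_n\E|x(n,0)-S_n\one|\le2\sum_{j\ge0}e_j<\infty .
\end{equation}
By the ergodic theorem, $x(n,0)/n\to(\E Z)\one$ in $\LL^1$. Thus $\gamma=\E Z$.

\subsection{Bound on the conditional expectations}

Let $Y=Z-\gamma$ and $g_k=\E(Y\circ T^{-k}\mid\F^0)$ for $k\ge0$. Since $Y$ is
$\F^0$-measurable, $g_0=Y$.

\begin{lem}\label{lem:g}
$\sum_{k\ge1}\E(W|g_k|)<\infty$.
\end{lem}

\begin{proof}
Fix $k\ge1$, and put $m=\lfloor k/2\rfloor$ and $V=(W\sgn g_k)\circ T^k$. Then
$V$ is $\F^k$-measurable and $|V|\le W_k$. As $g_k\circ T^k=\E(Y\mid\F^k)$,
\[
\E(W|g_k|)=\E(YV)
=\Cov\bigl(Z\ind{R\le m},V\bigr)+\Cov\bigl(Z\ind{R>m},V\bigr).
\]
By (\ref{eq:Z}) and (H), the first covariance is at most $c_{k-m}$. The second
is at most $\E(W\ind{R>m}W_k)+e_0e_m$, and (H) also gives
\begin{equation}\label{eq:WW}
\E\bigl(W\ind{R>m}W_k\bigr)\le e_0e_m+c_{k-m}.
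\end{equation}
Hence $\E(W|g_k|)\le2c_{\lceil k/2\rceil}+2e_0e_{\lfloor k/2\rfloor}$, which is
summable by Lemma~\ref{lem:R}.
\end{proof}

Since $W\ge1$, the series $g=\sum_{k\ge1}g_k$ converges in $\LL^1$. Since
$|Y|\le(1+|\gamma|)W$, the product $gY$ is integrable too. Summing the
identities $g_{k+1}\circ T=\E(g_k\mid\F^1)$ over $k\ge0$ gives
$g\circ T=\E(Y+g\mid\F^1)$. We thus obtain an integrable, $\F^0$-measurable
variable
\begin{equation}\label{eq:D}
D=Y+g-g\circ T,\qquad\text{with}\qquad\E(D\mid\F^1)=0 .
\end{equation}

\subsection{Finiteness of $\E D^2$}

If $g$ were in $\LL^2$, we could square the identity $g\circ T+D=g+Y$, take
expectations and cancel $\E g^2$. We make this computation with a function of
linear growth in place of the square.

\begin{lem}\label{lem:D}
$\E D^2=\E Y^2+2\E(gY)<\infty$.
\end{lem}

\begin{proof}
For $a>0$, let $h_a$ be Huber's function: $h_a(u)=u^2$ if $|u|\le a$, and
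$h_a(u)=2a|u|-a^2$ otherwise. Then $|h_a'(u)|=2\min(a,|u|)$. The Taylor
remainder
\[
r_a(u,v)=h_a(u+v)-h_a(u)-h_a'(u)v=2v^2\int_0^1(1-s)\ind{|u+sv|\le a}\,ds
\]
is nonnegative and increases to $v^2$ as $a\to\infty$. Because $h_a'$ is
bounded, all the terms below are integrable, and (\ref{eq:D}) gives
$\E(h_a'(g\circ T)D)=0$. Therefore
\begin{align*}
\E r_a(g\circ T,D)&=\E h_a(g\circ T+D)-\E h_a(g\circ T)\\
&=\E h_a(g+Y)-\E h_a(g)=\E r_a(g,Y)+\E\bigl(h_a'(g)Y\bigr).
\end{align*}
Let $a\to\infty$. The two remainder terms tend to $\E D^2$ and $\E Y^2$ by
monotone convergence. The last term tends to $2\E(gY)$ by dominated
convergence, since $|h_a'(g)Y|\le2|gY|$.
\end{proof}

\subsection{Conclusion of the proof}

Put $\sigma^2=\E D^2$ and $D_k=D\circ T^k$. By (\ref{eq:D}),
$S_n=n\gamma+M_n+g\circ T^n-g$. Together with (\ref{eq:S}), this proves
(\ref{eq:approx}).

The variables $\xi_k=D\circ T^{-k}$ are stationary and ergodic. They are
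martingale differences for the increasing filtration $(\F^{-k})_{k\ge0}$, and
$\xi_1+\dots+\xi_n=M_n\circ T^{-n}$ has the law of $M_n$. Orthogonality and
Theorem~\ref{th:BI} give
\begin{equation}\label{eq:M}
\E M_n^2=n\sigma^2,\qquad M_n/\sqrt n\to\mathcal N\quad\text{in law}.
\end{equation}

Both $M_n$ and $x(n,0)$ are functions of $(A_k)_{k\ge0}$. So (\ref{eq:approx})
and (\ref{eq:M}) hold on the original probability space, where $X^0$ is
defined. On that space, write
\begin{equation}\label{eq:eps}
x(n,X^0)-n\gamma\one=M_n\one+\varepsilon_n .
\end{equation}
By (\ref{eq:lip}), $|x(n,X^0)-x(n,0)|\le|X^0|$. Hence (\ref{eq:approx}) shows
that $(\varepsilon_n)$ is tight, and that it is bounded in $\LL^1$ when $X^0$ is
integrable.

In particular $\varepsilon_n/\sqrt n\to0$ in probability, and (i) follows from
(\ref{eq:M}). The variables $|M_n|/\sqrt n$ are bounded in $\LL^2$, hence
uniformly integrable, so
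\[
\E|M_n|/\sqrt n\to\E|\mathcal N|=(2\sigma^2/\pi)^{1/2}.
\]
As $|\max_ix_i(n,X^0)-n\gamma-M_n|\le|\varepsilon_n|$, this proves (ii).

\subsection{Tightness}

If $\sigma=0$, then $M_n=0$ almost surely, and the left side of (\ref{eq:eps})
is the tight sequence $(\varepsilon_n)$. Conversely, if that left side is
tight, its quotient by $\sqrt n$ tends to $0$ in probability, and (i) forces
$\sigma=0$. This is (iii). Theorems~\ref{th:mart} and~\ref{th:main} are
proved.\qed

\subsection{Second moments}

We finish with the proof of Proposition~\ref{pr:var}. Since
$\E(g_kY)=\Cov(Z,Z\circ T^k)$, Lemmas~\ref{lem:g} and~\ref{lem:D} give
\[
\sigma^2=\Var Z+2\sum_{k\ge1}\Cov(Z,Z\circ T^k),
\]
and the series converges absolutely. Hence $\E(S_n-n\gamma)^2/n\to\sigma^2$.

The variable $G=\sum_{k\ge0}WW_k\ind{R>k}$ is integrable, by $W\in\LL^2$ and
(\ref{eq:WW}) with $m=\lfloor k/2\rfloor$. Square (\ref{eq:tel}), and in each
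product keep only the indicator with the smaller index $k$. By stationarity,
\[
\E|x(n,0)-S_n\one|^2
\le8\sum_{j=0}^{n-1}\E\Bigl(\ind{R>j}\sum_{l=0}^{j}WW_l\Bigr)
\le8\sum_{j=0}^{n-1}\E\bigl(G\ind{R>j}\bigr)=o(n).
\]
With (\ref{eq:lip}), this gives $\|\max_ix_i(n,X^0)-S_n\|_2=o(\sqrt n)$ when
$X^0\in\LL^2$, and the proposition follows.\qed

\end{document}
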